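\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\gt}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}

\title{\textsc{How random are strange nonchaotic attractors?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that strange nonchaotic attractors can have the statistics of a
chaotic system. We consider the pinched maps of Grebogi {\em et al} and the
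circle diffeomorphisms of Herman, driven by two or more frequencies. For almost
every frequency vector and almost every smooth forcing function, the attractor
has countable Lebesgue spectrum on the orthogonal complement of the forcing.
All smooth observables which are odd under the symmetry of the system have
polynomially decaying correlations and satisfy Donsker's invariance principle.
With a single typical frequency the spectrum is singular. We also show that the
two-point attractor in the second example of Grebogi {\em et al} does not split
into two graphs, a question left open by Glendinning, J\"ager and Keller.
\end{abstract}

\section{Introduction}

A quasiperiodically forced map is a skew product
\[
f(\gt,x)=(\gt+\om,f_\gt(x)),\qquad \gt\in\BT^D=\BR^D/\BZ^D,
\]
over a minimal translation. A strange nonchaotic attractor (SNA) of such a map
is the closure of a non-continuous invariant graph, possibly multi-valued, with
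negative Lyapunov exponent in the fibers. Glendinning, J\"ager and Keller
\cite{GJK} asked how chaotic these attractors are, and proved that the classical
ones have sensitive dependence on initial conditions.

Sensitivity is a topological property. It says little about the signal that an
observer records, and here SNAs have been thought to differ clearly from chaos.
Pikovsky and Feudel found numerically that their power spectra can be singular
continuous, with correlations that do not decay \cite{PF}. A discrete or
singular continuous spectrum has since become a standard signature of an SNA
\cite{FKP}. Likewise the $0$--$1$ test \cite{GM}, which takes diffusive growth
of twisted Birkhoff sums as the mark of chaos, has been used to tell SNAs from
chaotic attractors \cite{GVL}.

In this paper we show that these distinctions break down as soon as $D\ge2$.
This happens in both classical families, for almost every choice of a forcing
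function $P\in C^\infty(\BT^D,\BR)$. The first family consists of the
\emph{pinched maps} of Grebogi, Ott, Pelikan and Yorke \cite{GOPY,K},
\begin{equation}\label{eq:pinched}
f_\gt(x)=P(\gt)\tanh x,\qquad x\in\BR .
\end{equation}
They commute with $\iota(x)=-x$. Here we let $\U$ be the set of those $P$ which
change sign, have $0$ as a regular value, and satisfy
$\lambda:=\int\log|P|>0$. The second family consists of \emph{Herman's maps}
\cite{H},
\begin{equation}\label{eq:herman}
f_\gt(x)=g(x)+2\gt_1+P(\gt),\qquad x\in\BR/2\BZ .
\end{equation}
The point $x$ stands for the unit vector $e(x)=(\cos\pi x,\sin\pi x)$, and $g$
is the action on directions of $B=\operatorname{diag}(\gamma,\gamma^{-1})$, with
$\gamma>1$. So $f$ is the torus diffeomorphism induced by the cocycle
$A(\gt)=R_{\pi(2\gt_1+P(\gt))}B$, where $R$ denotes a rotation matrix. It
commutes with $\iota(x)=x+1$. Here we let $\U$ be the set of $P$ for which
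$\partial_1P>-2$ and the Lyapunov exponent $\lambda$ of $A$ is positive. It
contains Herman's example $P=0$.

In both cases $\U$ is open and $f$ has zero topological entropy. For $P\in\U$,
Lebesgue almost every orbit converges to an SNA, given by a two-valued graph
whose points are exchanged by $\iota$. Let $\mu$ be the invariant measure which
projects to Lebesgue measure and gives equal weight to the two points. A
function in $L^2(\mu)$ which is even under $\iota$ is a function of $\gt$ alone.
So anything new must be seen by the \emph{odd} functions,
$G(\gt,\iota x)=-G(\gt,x)$, such as $x$ in \eqref{eq:pinched} and $\cos\pi x$ in
\eqref{eq:herman}.

\begin{Def}
The vector $\om$ is of \emph{Roth type} if there are $c,\tau>0$, and for each
$\e>0$ there is $c_\e>0$, such that
\begin{equation}\label{eq:roth}
\|n\om\|\ge c_\e\,n^{-1/D-\e}\quad(n\ge1),\qquad
\|k\cdot\om\|\ge c|k|^{-\tau}\quad(k\in\BZ^D\setminus\{0\}).
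\end{equation}
\end{Def}

Lebesgue almost every $\om$ is of Roth type, and so is for instance
$(\sqrt2,\sqrt3)$ \cite{Sch}. For $P$ we use `almost every' in the sense of
prevalence \cite{HSY}: there is a compactly supported probability measure on
$C^\infty(\BT^D)$ which vanishes on all translates of a Borel set containing the
exceptions. In particular the good $P$ are dense. Our main result is the
following.

\begin{quote}\itshape
Let $D\ge2$ and let $\om$ be of Roth type. In each of the families
\eqref{eq:pinched} and \eqref{eq:herman}, almost every $P\in\U$ has these
properties.
\begin{enumerate}
\item On the odd functions in $L^2(\mu)$, the map $f$ has Lebesgue spectrum of
infinite multiplicity.
\item For every smooth odd $G$ and every $0<s<\frac{D-1}2$, the power spectrum
of $G$ has a density of class $C^s$, and the correlations of $G$ are
$O(n^{-s})$.
\item For every real smooth odd $G$, the process
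$n^{-1/2}\sum_{k<nt}G\circ f^k$ converges in law to $\sigma(G)$ times a standard
Brownian motion. The initial point may have law $\mu$ or any absolutely
continuous law. We have $\sigma(G)>0$ outside a closed subspace of infinite
codimension.
\end{enumerate}
\end{quote}

See Theorems \ref{thm:spectrum} and \ref{thm:donsker}. By the first statement,
the attractor is spectrally isomorphic to the product of the forcing with a
Bernoulli shift. The condition $D\ge2$ is sharp: for $D=1$ and almost every
$\om$, the spectrum is singular for every $P\in\U$ (Remark~\ref{rmk:one}). Our
method does not decide what happens for a given trigonometric polynomial $P$,
nor whether $\sigma(G)>0$ for a given $G$.

As far as we know, no SNA was previously known to have an absolutely continuous
spectral component or to satisfy a central limit theorem. Both properties are
known in other systems of zero entropy. Two-point extensions with a Lebesgue
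component were constructed by Helson and Parry \cite{HP} and by Mathew and
Nadkarni \cite{MN}, and Fayad, Forni and Kanigowski \cite{FFK} proved countable
Lebesgue spectrum for some flows on $\BT^2$. Smooth zero entropy systems with
the classical central limit theorem were constructed in \cite{DDKN,DFK}, and
very recently real-analytic ones with Brownian limits in \cite{GB}. Those
systems are designed for the purpose, whereas here the behaviour is typical in
two standard models. For discontinuous cocycles over translations of $\BT^D$,
limit laws for the discrepancy were obtained in \cite{DF}, and ergodicity is
studied in \cite{CC}.

The randomness lies in the choice between the two points of the attractor. In
\eqref{eq:pinched} this choice is the parity of the number of visits to
$\{P<0\}$. With one frequency the forcing returns after $n$ steps to within
$1/n$ of its starting point, for suitable $n$, and then the signs largely
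repeat. With more frequencies the returns are much less accurate, and the
hypersurface $\{P=0\}$ has room for many independent perturbations.

In section two we describe the signs in both families by monotone counting
functions. Section three contains the main estimate: the average over $P$ of a
product of signs along finitely many orbit segments is negligible unless the
segments cancel each other, and such cancellations are rare. The idea of
perturbing a quasiperiodic function randomly on all scales comes from the work
of Chan and Chulaevsky on Schr\"odinger operators \cite{Chan,Chu}. Sections four
and five deduce the spectral and the probabilistic statements. In section six we
answer the question on the second example of \cite{GOPY} which was left open in
\cite{GJK}.

\textit{Notation:} We use the maximum norm on $\BR^D$, and $\|\cdot\|$ is the
distance to the nearest integer point. Constants $c,C>0$ may change from line to
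line, and $O(N^{-\infty})$ means $O(N^{-A})$ for every $A$. A \emph{segment} of
length $b-a$ is a set $\{\gt+n\om:a\le n<b\}$. For a smooth odd $G$ we write
$X^G_n(\gt)=G(f^n(\gt,x))$, where $x$ is one of the two points of the graph over
$\gt$. Products $X^G_aX^H_b$ do not depend on this choice. We put
$\|G\|_*=\sup|G|+\sup|\partial_xG|$. For pinched maps, all norms of observables
are taken on a bounded neighbourhood of the attractor.

\section{Signs and counting functions}

From now on $P$ ranges over a compact set $\K\subset\U$, and all constants are
uniform on $\K$. The second inequality in \eqref{eq:roth} gives
$\kappa\in(0,1)$ such that
\begin{equation}\label{eq:equi}
\Big|\sum_{n=0}^{m-1}\psi(\gt+n\om)-m\int\psi\Big|
\le Cm^{1-\kappa}\|\psi\|_{\rm Lip}
\end{equation}
for all $\gt$ and all Lipschitz $\psi$: approximate $\psi$ by a Fej\'er mean
whose degree is a small power of $m$. We shall decrease $\kappa$ finitely many
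times. In this section only \eqref{eq:equi} is used, and $D=1$ is allowed.

We begin with a quantitative form of Keller's construction \cite{K}.

\begin{lemma}\label{lem:pinched}
For a pinched map let $\vp_0=\infty$ and
$\vp_{n+1}(\gt+\om)=|P(\gt)|\tanh\vp_n(\gt)$. The decreasing limit $\vp$ is
positive almost everywhere, and $\vp_n-\vp\le Ce^{-cn}$ outside a set of measure
$Ce^{-n^\kappa}$. For almost every $\gt$, each orbit with $x\neq0$ converges
exponentially to the orbit of one of the points $\pm\vp(\gt)$.
\end{lemma}

\begin{proof}
Put $v=n^{-\kappa/3}$. By \eqref{eq:equi}, the sum of $\log\max(|P|,v)$ over a
segment of length $n$ is at least $n\lambda-o(n)$, and at most $Cnv$ points of
the segment have $|P|<v$. Outside a set of initial points of measure
$Cne^{-n^{\kappa/4}}$, these points all have $\log|P|\ge-n^{\kappa/4}$. Hence,
with a smaller $\kappa$, we have $\prod_{k<n}|P(\gt+k\om)|\ge e^{\lambda n/2}$
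outside a set of measure $Ce^{-n^\kappa}$.

In the coordinate $y=1/|x|$ the fiber map is $y\mapsto\coth(1/y)/|P(\gt)|$, with
Lipschitz constant $1/|P(\gt)|$. In particular
$0\le1/\vp_{n+1}(\gt)-1/\vp_n(\gt)\le\prod_{k=1}^{n+1}|P(\gt-k\om)|^{-1}$. All
the claims follow by summation and the Borel--Cantelli lemma.
\end{proof}

The same Lipschitz bound shows that the fiber exponent is at most $-\lambda$.
The function $\vp$ is upper semi-continuous and vanishes on a dense set, so it
has no continuous version.

For Herman's maps let $F^n_\gt:\BR\to\BR$, $\gt\in\BR^D$, be the lifted fiber
iterates, where $g(0)=0$ and $g(x+1)=g(x)+1$. We write $F^n_{\gt,t}$ when $P$ is
replaced by $P+t$. These maps are increasing in each value of $P$. Raising
$\gt_1$ by $1$ raises $F^n_\gt$ by $2n$, and $c\le2+\partial_1P\le C$. Therefore
\begin{equation}\label{eq:twist}
cnv\le\int\big(F^n_{\gt,t+v}(x)-F^n_{\gt,t}(x)\big)\,d\gt\le Cnv\qquad(v\ge0).
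\end{equation}
The next lemma derives a large deviation estimate from monotonicity and a
Thouless formula, as Jitomirskaya and Kachkovskiy did for monotone potentials
\cite{JK}. Continuity of $\lambda$ for such cocycles is due to Avila and
Krikorian \cite{AK}. The proof does not assume $\lambda>0$.

\begin{lemma}\label{lem:thouless}
There is an increasing bi-Lipschitz function $\rho$ with $\rho(0)=0$ such that,
uniformly in $\gt$, $x$ and $|t|\le1$,
\begin{equation}\label{eq:rho}
F^n_{\gt,t}(x)-F^n_\gt(x)=n\rho(t)+O(n^{1-\kappa}).
\end{equation}
Every entry $\Delta_n(\gt)$ of $A_n(\gt)=A(\gt+(n-1)\om)\cdots A(\gt)$ satisfies
$\frac1n\log|\Delta_n|=\lambda+o(1)$ outside a set of measure $Ce^{-n^\kappa}$.
Further, $\lambda$ depends continuously on $P$, and is positive at $P=0$.
\end{lemma}

\begin{proof}
Let $d_n(\gt)=F^n_{\gt,t}(0)-F^n_\gt(0)$, a function on $\BT^D$. Since
$|F^n(x)-x-F^n(0)|\le1$, it differs from the left side of \eqref{eq:rho} by
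$O(1)$, and $d_{n+k}(\gt)=d_n(\gt)+d_k(\gt+n\om)+O(1)$. It follows that
$\int d_n=n\rho(t)+O(1)$ for some $\rho(t)$, which is bi-Lipschitz by
\eqref{eq:twist}, and that
\[
d_n(\gt)=\frac1k\sum_{i<n}d_k(\gt+i\om)+O(k+n/k).
\]
For $|\gt'-\gt|\le v$ we have
$d_k(\gt)\le F^k_{\gt',t+Cv}(0)-F^k_{\gt',-Cv}(0)$. Averaging over these $\gt'$
gives a majorant of $d_k$ with Lipschitz norm at most $Ck/v$ and integral at
most $\int d_k+Ckv$. A minorant is obtained in the same way. Now \eqref{eq:equi}
with $k=\lceil\sqrt n\rceil$ and $v=n^{-\kappa/2}$ gives \eqref{eq:rho}, with a
smaller $\kappa$.

Replace $P$ by $P+t$. Up to sign, an entry of $A_n$ becomes
$|A_ne(x)|_2\sin\pi(F^n_{\gt,t}(x)-y)$ with $x,y\in\{0,\frac12\}$, where
$|\cdot|_2$ is the Euclidean norm. This is a homogeneous polynomial of degree
$n$ in $\cos\pi t$ and $\sin\pi t$, with $n$ distinct real zeros $t_i$ modulo
$1$. Write $R_\phi=e^{i\phi}\Pi+e^{-i\phi}\overline\Pi$ with a rank one
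projection $\Pi$. Then $\Pi B\Pi=\frac{\gamma+\gamma^{-1}}2\Pi$, which
determines the coefficient of $e^{i\pi nt}$. We obtain
\[
\frac1n\log|\Delta_n(\gt)|=\log\frac{\gamma+\gamma^{-1}}2
+\frac1n\sum_i\log|2\sin\pi t_i|+O(1/n).
\]
By \eqref{eq:rho}, the distribution function of the $t_i$ is within
$O(n^{-\kappa})$ of $\rho$. Suppose that $\|t_i\|\ge v:=e^{-n^{\kappa/2}}$ for
all $i$. We may then truncate the logarithm so that its variation is
$O(n^{\kappa/2})$, and the right side becomes
\begin{equation}\label{eq:lambda}
\log\frac{\gamma+\gamma^{-1}}2+\int_0^1\log|2\sin\pi t|\,d\rho(t)
\end{equation}
up to $o(1)$. On each circle in the $\gt_1$-direction $\Delta_n$ has $2n$ zeros,
and $\|t_i\|<v$ is possible only within $Cv$ of one of them. So the exceptional
set has measure at most $Cnv$. In particular \eqref{eq:lambda} equals $\lambda$.
By \eqref{eq:twist}, $\rho$ depends continuously on $P$ and is uniformly
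Lipschitz, so $\lambda$ is continuous. At $P=0$ we have $\rho(t)=t$ and the
integral vanishes.
\end{proof}

Let $\lambda_0>0$ be a lower bound for $\lambda$ on $\K$, and let $\Delta_n$ be
the lower left entry of $A_n$. For Herman's maps we put
\[
\vp_n(z)=F^n_{z-n\om}(0),\qquad s_n(z)=(F^n_z)^{-1}(0),\qquad
\delta_n=e^{-\lambda_0n/8}.
\]
We call $z$ \emph{$n$-regular} if $|\Delta_n(z)|\ge e^{\lambda_0n/2}$ and
$\|\vp_k(z)-s_n(z)\|\ge2\delta_n$ for $k=0,1,n$.

\begin{lemma}\label{lem:herman}
The points which are not $n$-regular have measure at most $Ce^{-n^\kappa}$. If
$z$ is $n$-regular and $\|x-s_n(z)\|\ge\delta_n$, then
\begin{equation}\label{eq:contract}
\big|F^n_z(x)-\vp_n(z+n\om)-\lfloor x-s_n(z)\rfloor-\lceil s_n(z)\rceil\big|
\le\delta_n^6 .
\end{equation}
Modulo $1$, the $\vp_n$ converge almost everywhere to an invariant graph $\vp$,
and $\|\vp_n-\vp\|\le\delta_n^5$ outside a set of measure $Ce^{-n^\kappa}$.
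Almost every orbit converges exponentially to the orbit of $\vp(\gt)$ or of
$\vp(\gt)+1$.
\end{lemma}

\begin{proof}
The function $\vp_k-s_n$ increases in $\gt_1$ with slope at least $c$, and by
$2(k+n)$ over a period. Together with Lemma~\ref{lem:thouless} this gives the
first claim. The second coordinate of $A_n(z)e(x)$ is a multiple of
$\sin\pi(x-s_n)$ and equals $\Delta_n$ at $x=0$. So
$|A_ne(x)|_2\ge|\Delta_n\sin\pi(x-s_n)|$, and
$(F^n_z)'(x)=|A_ne(x)|_2^{-2}\le\delta_n^6$ on the set
$\{\|x-s_n\|\ge\delta_n\}$. The integer $\lfloor x-s_n\rfloor+\lceil s_n\rceil$
lies in the same component of this set as $x$, which proves
\eqref{eq:contract}. Taking $x=\vp_1(z)$ gives
$\|\vp_{n+1}-\vp_n\|\le\delta_n^6$ at $z+n\om$. The remaining claims follow by
summation and the Borel--Cantelli lemma.
\end{proof}

Thus $\vp$ is the unstable Oseledets direction, with fiber exponent
$-2\lambda$. It is not continuous, since $f$ changes the degree of a continuous
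graph.

We can now treat both families together. Given a large integer $N$, put
$L=\lceil(\log N)^{3/\kappa}\rceil$. The \emph{window} of $z$ is the set
$\{z+k\om:|k|\le L\}$. For $z\in\BR^D$ we define three integers. For pinched
maps,
\[
\zeta(z)=\nu(z)=-\mathbf 1_{\{P(z)<0\}},\qquad
\nu'(z)=\sum_{k=1}^L\zeta(z+k\om).
\]
For Herman's maps, $\zeta(z)$ is the integer nearest to
$F_z(\vp_L(z))-\vp_L(z+\om)$, and
\[
\nu(z)=\lfloor F^{2L+1}_{z-L\om}(0)\rfloor
=\lfloor F_z(\vp_L(z))-s_L(z+\om)\rfloor,\qquad
\nu'(z)=\lceil s_L(z+\om)\rceil .
\]
In both cases $\zeta(z)$, $\nu(z)$ and $\nu'(z)$ depend on $P$ only through the
values $P(z+k\om)$ with $-L\le k\le0$, $|k|\le L$ and $1\le k\le L$
respectively. Their parities, and their increments under a change of $P$, depend
only on $z$ modulo $\BZ^D$. For bounded changes of $P$ the increments are
$O(L)$.

We call $\gt$ \emph{good for $P$} if no point $\gt+n\om$ with $|n|\le2N^2$ lies
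in the exceptional sets of index $L$ in Lemma~\ref{lem:pinched}, respectively
Lemma~\ref{lem:herman}. The other $\gt$ have measure $O(N^{-\infty})$.

\begin{prop}\label{prop:signs}
\begin{enumerate}
\item[(a)] The count $\nu(z)$ is non-decreasing in each value of $P$. If $P(z)$
alone varies in an interval of length less than $1$, then $\nu(z)$ has at most
one jump, of size one. For constants $t$ and vectors $v$,
\[
\nu(z;P+t-C|v|)\le\nu(z+v;P+t)\le\nu(z;P+t+C|v|).
\]
For $t>0$ the set $S_t(P)=\{z:\nu(z;P-t)\neq\nu(z;P+t)\}$ meets each ball of
radius $\varrho$ in measure at most $CLt\varrho^{D-1}$.
\item[(b)] If $\gt$ is good and $z=\gt+n\om$ with $|n|\le N^2$, then
$\sum_{k=0}^L\zeta(z+k\om)=\nu(z)+\nu'(z)$.
\item[(c)] Let $\gt$ be good for $P,P'\in\K$, where $P'\ge P+t$ and $0<t\le c$.
For a segment $I\subset\{\gt+n\om:|n|\le N^2\}$ of length $m$,
\[
\sum_{z\in I}\big(\zeta(z;P')-\zeta(z;P)\big)\ge cmt-Cm^{1-\kappa}/t-CL .
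\]
\item[(d)] If $\gt$ is good, $0\le a\le b\le N$ and $\|G\|_*,\|H\|_*\le1$, then
\[
X^G_aX^H_b=W\prod_{a\le n<b}(-1)^{\zeta(\gt+n\om)}+O(N^{-\infty}),
\]
where $|W|\le1$ and $W$ depends on $P$ only in the windows of $\gt+a\om$ and
$\gt+b\om$.
\item[(e)] If $\|G\|_{C^1}\le1$ and $0\le h\le N$, then $\psi_h=X_0^GX_h^G$
satisfies, for $|v|\le1$,
\[
\int|\psi_h(\gt+v)-\psi_h(\gt)|\,d\gt\le C(h|v|+L|v|^{1/2})+O(N^{-\infty}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
In (d) we take $W=G(z,\vp_L(z))H(z',\vp_L(z'))$, with $z=\gt+a\om$ and
$z'=\gt+b\om$.

\emph{Pinched maps.} Part (a) holds because $0$ is a regular value, (b) is
trivial, and (d) follows from Lemma~\ref{lem:pinched}. For (c), apply
\eqref{eq:equi} to a Lipschitz minorant of the indicator of $\{-t\le P<0\}$. In
(e), the products of signs at $\gt$ and $\gt+v$ differ on a set of measure at
most $Ch|v|$. Outside a set of measure $CL|v|^{1/2}$, each of the $L$ values of
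$\log|P|$ which enter $\vp_L$ changes by at most $C|v|^{1/2}$. As
$y\mapsto\log\tanh e^y$ is $1$-Lipschitz, $\log\vp_L$ then changes by at most
$CL|v|^{1/2}$.

\emph{Herman's maps.} The first claims in (a) follow from the two formulas for
$\nu$. On each circle in the $\gt_1$-direction $\nu$ has $2(2L+1)$ jumps, and
$S_t$ lies within $Ct$ of them. This gives the last claim.

Let $\gt$ be good and let $x_n$ be a lifted orbit on the graph. Then
$x_n=\vp_L(\gt+n\om)+K_n+O(\delta_L^5)$ with integers $K_n$, and
$K_{n+1}-K_n=\zeta(\gt+n\om)$. This gives (d). For (b) we may number the orbit
so that $z$ has index $0$, and choose the lift with $K_0=0$. Then $x_1$ is
within $C\delta_L^5$ of $F_z(\vp_L(z))$. It is also congruent to
$\vp_L(z+\om)$ up to $\delta_L^5$, so $\|x_1-s_L(z+\om)\|\ge\delta_L$. Thus
$\lfloor x_1-s_L(z+\om)\rfloor=\nu(z)$, and \eqref{eq:contract} gives
$K_{L+1}=\nu(z)+\nu'(z)$. If $I$ starts at $z$, then
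\[
\sum_I\zeta=F^m_z(0)-\vp_L(z+m\om)+\vp_L(z)+O(1),
\]
so (c) follows from \eqref{eq:rho}. Finally, by Lemma~\ref{lem:herman}, outside
a set of measure $O(N^{-\infty})$ the orbit $y_n(\gt)=\vp_{n+L}(\gt+n\om)$ stays
within $\delta_L^5$ of an orbit on the graph for all $n\ge0$. By
\eqref{eq:twist}, $\int|y_n(\gt+v)-y_n(\gt)|\,d\gt\le C(n+L)|v|$. This gives
(e).
\end{proof}

\begin{rmk}\label{rmk:one}
Suppose that $n\|n\om\|\to0$ along a sequence, as happens for almost every $\om$
when $D=1$. Write $X^G_n(\gt)=\epsilon_n(\gt)X_0^G(\gt+n\om)$ with
$\epsilon_n=\pm1$. Along the sequence $X_0^G(\cdot+n\om)\to X_0^G$ in $L^2$, and
(e) with $h=N=n$ shows that $(\epsilon_n(\cdot+n\om)-\epsilon_n)X_0^G\to0$ in
measure. Since $\epsilon_{2n}=\epsilon_n\cdot\epsilon_n(\cdot+n\om)$, we get
$G\circ f^{2n}\to G$ in $L^2(\mu)$. So for every $P\in\U$ the correlations do
not decay, and by the Riemann--Lebesgue lemma the spectrum is singular.
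\end{rmk}

\section{Signs under random forcing}

From now on $D\ge2$ and $\om$ is of Roth type. We first define the measure
behind the words `almost every'. Fix a smooth $\chi:\BR^D\to[0,1]$, equal to $1$
on $[-1,1]^D$ and supported in $(-2,2)^D$. For each \emph{level} $j\ge3$ put
$\ell=2^{-j}$ and $\alpha=2^{-j^2}$. A \emph{site} of level $j$ is a point
$q\in\ell\BZ^D/\BZ^D$. Its \emph{cube} is $Q_q=q+\ell(-2,2)^D$, and its
\emph{core} is $q+\ell[-1,1]^D$. With $y_q(\gt)=(\gt-q)/\ell$ and
$\chi_q=\chi\circ y_q$, let
\[
\Xi_j=\alpha\sum_q\chi_q\,(u_q+w_q\cdot y_q),\qquad \Xi=\sum_{j\ge3}\Xi_j ,
\]
where the pairs $(u_q,w_q)$, over all levels and sites, are independent and
uniform on $[-1,1]\times[-1,1]^D$. Since $\|\Xi_j\|_{C^k}\le C_k2^{kj-j^2}$, the
law of $\Xi$ has compact support in $C^\infty(\BT^D)$.

We shall verify countably many Borel conditions on $P$. We must show that, for
each fixed $P_0$, they hold almost surely for $P=P_0+\Xi$ on the event
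$P\in\U$. On this event there is a $J$ such that $P$ stays in $\U$ whatever the
variables of level greater than $J$ are. Conditioning on the levels up to $J$,
we may therefore assume that $P=P_1+\sum_{j>J}\Xi_j$ with $P_1$ fixed, and that
the compact set $\K$ of all possible $P$ lies in $\U$. The symbols $\Prob$ and
$\E$ refer to this random function.

In the next four lemmas $r\ge1$ and $\e>0$ are fixed, $N$ is large, and
$N^\e\le m\le2N$. We work at one level $j$ with
$(\log\log N)^2\le j\le(\log N)^{1/3}$. Thus $\alpha=N^{-o(1)}$, while $1/\ell$
exceeds every power of $L$. Let $\E_j$ and $\Prob_j$ denote integration over the
variables of level $j$, with $P_*=P-\Xi_j$ fixed. Choose $C_0$ with
$|\Xi_j|\le(C_0-1)\alpha$, and put
\[
S=S_{C_0\alpha}(P_*),\qquad n_0=m\alpha\ell^{D-1},\qquad \eta=\alpha^{-2}/m .
\]
For $z\notin S$, the count $\nu(z;P+t)$ is the same for all $|t|\le\alpha$ and
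all values of the variables of level $j$.

\begin{lemma}\label{lem:count}
At most $CL\ell^{1-D}$ cubes meet $S$. If $I$ is a segment of length at most
$m$, then each ball of radius $4\ell$ contains at most $CLn_0$ points of
$I\cap S$, and for every $z$
\[
\sum_{z'\in I\cap S,\ \eta\le\|z-z'\|\le4\ell}\frac{\ell}{\|z-z'\|}\le CL^2n_0 .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:signs}(a), for $t\ge\alpha$ the $t$-neighbourhood of
$S$ lies in $S_{Ct}(P_*)$. Taking $t=4\ell$ gives the first claim. Taking
$t=\alpha$ and applying \eqref{eq:equi} to a Lipschitz majorant shows that a
ball of radius $\varrho\ge\alpha$ contains at most $CLm\alpha\varrho^{D-1}$
points of $I\cap S$. This gives the second claim.

Split the sum according to the dyadic size $\varrho$ of $\|z-z'\|$. There are at
most $L$ scales $\varrho\ge\alpha$, and as $D\ge2$ each contributes at most
$CLn_0$. Let $\kappa'=\kappa/(D+1)$. By \eqref{eq:equi}, a ball of radius
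$\varrho\in[m^{-\kappa'},\alpha]$ contains at most $Cm\varrho^D$ points of $I$.
These scales contribute at most $Cm\alpha^{D-1}\ell\le Cn_0$. By
\eqref{eq:roth}, a smaller ball contains at most $C(1+m^{1+\kappa'/2}\varrho^D)$
points of $I$. The remaining scales therefore contribute at most
$C(\ell/\eta+m^{1-\kappa'/2})\le Cn_0$.
\end{proof}

For a finite set $Z\subset\BT^D$, counted with multiplicity, define the
\emph{bias} at the site $q$ by
\[
\beta_q(Z)=\Big|\E_q\prod_{z\in Z\cap Q_q}(-1)^{\nu(z)}\Big| ,
\]
where $\E_q$ integrates over $(u_q,w_q)$ only. Deleting two equal points of $Z$
does not change it.

Call two distinct sites \emph{linked} if $\|q-q'-k\om\|\le10\ell$ for some
$|k|\le2L$. Each site is linked to at most $CL$ others. By \eqref{eq:roth} we
have $\|k\om\|>10\ell$ for $0<|k|\le2L$. Consequently the visits of an orbit to
the cubes of a pairwise unlinked family are more than $2L$ steps apart. Moreover
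the biases at such sites depend on disjoint sets of variables of level $j$.

\begin{lemma}\label{lem:product}
Let $Z$ be the union of the segments $\{\gt_i+n\om:a_i\le n<b_i\}$, $i\le r$,
where $0\le a_i\le b_i\le N$. Let $|W|\le1$ depend on $P$ only in the windows of
the points $\gt_i+a_i\om$ and $\gt_i+b_i\om$. If $\mathcal Q$ is a pairwise
unlinked family of sites whose cubes avoid these windows, then
\[
\Big|\E_j\Big[W\prod_{z\in Z}(-1)^{\zeta(z)}\Big]\Big|\le
\prod_{q\in\mathcal Q}\E_j\beta_q(Z)+2\sum_i\Prob_j(\gt_i\text{ is not good}).
\]
\end{lemma}

\begin{proof}
Whenever a segment visits a cube of $\mathcal Q$ at a point $z$, it contains the
block $z,\dots,z+L\om$, and these blocks are disjoint. Replace the sum of
$\zeta$ over each block by $\nu(z)+\nu'(z)$. By Proposition~\ref{prop:signs}(b),
this changes nothing if all $\gt_i$ are good. Afterwards the variables of a site
$q\in\mathcal Q$ occur only in the factors $(-1)^{\nu(z)}$ with
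$z\in Z\cap Q_q$. Integrating over them first gives the bound
$\prod_q\beta_q(Z)$, and these factors are independent under $\Prob_j$.
\end{proof}

The next lemma uses Stollmann's argument for Wegner estimates \cite{St}.

\begin{lemma}\label{lem:move}
Let $Z'$ be obtained from $Z$ by translating a segment $I\subset Z$ of length at
most $m$ by a vector $v$ with $|v|\le\alpha^2$. Then
$\E_j|\beta_q(Z)-\beta_q(Z')|\le CL^3m|v|\ell$.
\end{lemma}

\begin{proof}
If $z\notin Q_q$ is within $4\ell$ of $q$, then $\nu(z)$ does not depend on
$(u_q,w_q)$, so its factor may be added to the product defining $\beta_q$. Hence
the left side is at most $2\sum\Prob_j(\nu(z)\neq\nu(z+v))$, summed over the
$z\in I$ within $3\ell$ of $q$. By Proposition~\ref{prop:signs}(a), this event
implies $\nu(z;P+C|v|)>\nu(z;P-C|v|)$, and in particular $z\in S$.

For each point in the window of $z$ choose a site whose core contains it.
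Raising the $u$-variables of these $2L+1$ sites by $h=C|v|/\alpha$ raises $P$ by
at least $C|v|$ on the window. Let $\nu^\pm$ be the value of $\nu(z)$ when they
are shifted by $\pm h$. Then our probability is at most $\E_j(\nu^+-\nu^-)$. The
two shifted laws differ by at most $CLh$ in total variation, and $\nu(z)$ varies
by at most $CL$. So the probability is at most $CL^2|v|/\alpha$. By
Lemma~\ref{lem:count} there are at most $CLn_0$ non-zero terms.
\end{proof}

\begin{lemma}\label{lem:bias}
Let $Z$ be a union of at most $r$ segments of length at most $m$. Suppose that
one of them, $I\subset\{\gt+n\om:|n|\le N^2\}$, has length at least $m/2$ and
distance more than $\eta$ from the others. Then, unless $P_*$ lies in an
exceptional event, at least $\ell^{-1}L^{-5}$ sites satisfy
$\E_j\beta_q(Z)\le1-L^{-15}$. The exceptional event depends only on $\gt$, $j$
and $N$, and the integral of its probability over $\gt$ is $O(N^{-\infty})$.
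\end{lemma}

\begin{proof}
Suppose that $\chi_q(z)>0$ and that all variables except $(u_q,w_q)$ are fixed.
By Proposition~\ref{prop:signs}(a), either $\nu(z)$ is constant, or it jumps by
one exactly when
\begin{equation}\label{eq:jump}
u_q=\tau_z-w_q\cdot y_q(z),
\end{equation}
for a number $\tau_z$ independent of $(u_q,w_q)$. The second case requires
$z\in S$. Assign to each $z\in I$ a site $q(z)$ whose core contains it. Put
$h=L^{-2}$, and let $E_z$ be the event that for $q=q(z)$ there is a jump and the
right side of \eqref{eq:jump} lies in $[-1+h,1-h]$.

\smallskip\noindent\textbf{Claim:} Outside an exceptional event as in the
statement, $\sum_{z\in I}\Prob_j(E_z)\ge cm\alpha L^{-3}$.

\smallskip
Partition the sites into $K\le CL$ pairwise unlinked families. For
$0\le i\le K$ put
\[
P^i=P_*+(1-3h)\Xi_j+h\alpha\sum\chi_q ,
\]
with the sum over the first $i$ families. Each $P^i$ corresponds to admissible
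values of the variables of level $j$, so it belongs to $\K$. The exceptional
event is that $\Prob_j(\gt\text{ is good for all }P^i)<\frac12$. Its probability
has the required bound by Markov's inequality and Fubini's theorem.

Suppose that $\gt$ is good for all $P^i$. Since $P^K\ge P^0+h\alpha$,
Proposition~\ref{prop:signs}(c) shows that $\sum_I\zeta$ increases by at least
$cmh\alpha$ from $P^0$ to $P^K$. Call $z$ \emph{pivotal} if $\nu(z)$ jumps when
the single value $P(z)$ is raised by $h\alpha$. From $P^i$ to $P^{i+1}$ the
function changes along the orbit only at points more than $2L$ steps apart, and
by at most $h\alpha$. By Proposition~\ref{prop:signs}(b), the increase of
$\sum_I\zeta$ is therefore at most the number of $z\in I$ which are pivotal for
$P^i$, plus $CL^2$ from the two ends of $I$. So for some $i$ the
$\E_j$-expectation of this number is at least $cm\alpha L^{-3}$.

The $u$-variables of $P^i$ lie in $[-1+3h,1-2h]$. Thus if $z$ is pivotal for
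$P^i$, the variables of $P^i$ belong to $E_z$. The event $E_z$ involves at most
$CL$ variables of level $j$. Their joint law for $P^i$ has density at most
$(1-3h)^{-CL}\le2$ with respect to their law for $P$. This proves the claim.

\smallskip
We have $m\alpha=n_0\ell^{1-D}$. By Lemma~\ref{lem:count}, at most
$CL\ell^{1-D}$ sites contribute to the sum in the claim, each at most $CLn_0$.
Hence at least $c\ell^{1-D}L^{-4}\ge\ell^{-1}L^{-5}$ sites $q$ satisfy
\[
\sum_{z\in I,\ q(z)=q}\Prob_j(E_z)\ge n_0L^{-5}.
\]
Fix such a site and put $d=1/(n_0L^9)<h$. Integrating over $w_q$ in
\eqref{eq:jump} shows that the jumps of two points $z\neq z'$ are within $2d$ of
each other with probability at most $Cd\ell/\|z-z'\|$. Each $z\in I$ has
distance more than $\eta$ from all other points of $Z$, including those of $I$
by \eqref{eq:roth}. By Lemma~\ref{lem:count}, the expected number of such pairs
with $z\in I$ is at most $Cd\cdot Ln_0\cdot L^2n_0=Cn_0L^{-6}$.

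So the expected number of jumps which lie in $[-1+h,1-h]$ and have no other jump
within $2d$ is at least $n_0L^{-5}/2$. On the two intervals of length $d$ next
to such a jump, the product in the definition of $\beta_q$, as a function of
$u_q$, takes opposite values. All these intervals are disjoint. Therefore
$\E_j\beta_q(Z)\le1-dn_0L^{-5}/2\le1-L^{-15}$.
\end{proof}

An isolated segment thus makes the expected product of signs tiny. If no segment
is isolated, two of them nearly coincide along a stretch. We cancel this stretch
and try again at a finer level, where the cost of the cancellation is too small
to matter. This leads to the main estimate of the paper.

\begin{prop}\label{prop:main}
Fix $r\ge1$ and $\e>0$. There are functions $e_N\ge0$ on $\BT^D$, with
$\int e_N=O(N^{-\infty})$, which have the following property. Given
$\gt_1,\dots,\gt_r\in\BT^D$, call a tuple of integers $0\le a_i\le b_i\le N$,
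$i\le r$, \emph{negligible} if
\[
\Big|\E\prod_{i=1}^rX^{G_i}_{a_i}(\gt_i)X^{H_i}_{b_i}(\gt_i)\Big|
\le\sum_ie_N(\gt_i)
\]
for all odd $G_i,H_i$ with $\|G_i\|_*,\|H_i\|_*\le1$. Then:
\begin{enumerate}
\item[(a)] At most $CN^{r+\e}$ tuples are not negligible.
\item[(b)] Suppose that the segments $\{\gt_i+n\om:a_i\le n<b_i\}$ have length
at most $m$, where $m\ge N^\e$. If one of them has length at least $m/2$ and
distance more than $N^\e/m$ from the others, the tuple is negligible.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $N$ is large. Put $\e'=\e/(2r)$ and
\[
j_1=\lceil(\log\log N)^2\rceil,\qquad j_{s+1}=4j_s^2,\qquad A_s=2^{2j_s^2}.
\]
Thus $A_s$ equals $\alpha^{-2}$ at level $j_s$, and $\ell^{-1/2}$ at level
$j_{s+1}$. For bounded $s$ the preceding lemmas apply at level $j_s$, with $\e'$
in place of $\e$, and $A_s=N^{o(1)}$.

\smallskip\noindent\textit{The reduction.}
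A \emph{mark} is a pair $(i,n)\in\{1,\dots,r\}\times\BZ$, and its position is
$\gt_i+n\om$. A \emph{state} is a list of $2r$ marks with a matching of the
entries into pairs, such that matched marks have the same $i$. A matched pair
$(i,a),(i,b)$ with $a\le b$ spans the segment $\{\gt_i+n\om:a\le n<b\}$. The
given tuple defines the first state.

At step $s$, let $I$ be a longest segment, with marks $(i,a),(i,b)$ and length
$m=b-a$. If $m\le N^{\e'}$, we stop and call the tuple \emph{reducible}.
Otherwise, if $I$ has distance more than $A_s/m$ from all other segments, we
stop and call the tuple \emph{blocked}. In the remaining case we choose another
segment $I'$, with marks $(i',a'),(i',b')$, and an integer $t$ such that
\[
\|\gt_{i'}-\gt_i-t\om\|\le A_s/m,\qquad [a,b)\cap[a'+t,b'+t)\neq\emptyset .
\]
We replace $(i',a')$ by $(i,a'+t)$ and match it with $(i,a)$. We replace $(i,b)$
by $(i',b-t)$ and match it with $(i',b')$.

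In terms of segments, we have translated $I'$ onto the orbit of $\gt_i$, deleted
its overlap with $I$ from both, and translated the right-hand remainder back.
The total length decreases strictly, the maximal length does not increase, and
the position of each mark moves by at most $A_s/m$.

\smallskip\noindent\textit{The number of steps is bounded.}
Suppose that a state has maximal length $M>N^{\e'}$ and that the next $(2r)!$
steps all have $m\ge M^{3/4}$. Two of the states concerned have the same
matching. The signed lengths of any matched pair in these two states differ by
an integer $k$ with $|k|\le2M$ and $\|k\om\|\le N^{o(1)}M^{-3/4}$. As $D\ge2$,
\eqref{eq:roth} forces $k=0$. This contradicts the decrease of the total length.
So $(2r)!$ steps reduce the maximal length from $M$ to less than $M^{3/4}$, and
the process stops within $s_0=s_0(r,\e)$ steps. All marks satisfy
$|n|\le(s_0+1)N$.

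\smallskip\noindent\textit{Blocked tuples are negligible.}
Let $Z_s$ be the union of the segments in the $s$-th state, and suppose that the
process is blocked at step $s$. We work at level $j_s$. Lemma~\ref{lem:bias}
applies to $Z_s$. Each earlier step $s'$ consists of deletions and of two
translations with $m|v|\le A_{s'}\le\ell^{-1/2}$. By Lemma~\ref{lem:move}, the
sites provided by Lemma~\ref{lem:bias} satisfy
\[
\E_j\beta_q(Z_1)\le1-L^{-15}+CL^3\ell^{1/2}\le1-L^{-16}.
\]
Discard the at most $CL$ sites whose cubes meet a window of an original mark.
Among the others choose a pairwise unlinked family of at least
$\ell^{-1}L^{-7}$ sites. The product in Lemma~\ref{lem:product} is then at most
$\exp(-\ell^{-1}L^{-23})=O(N^{-\infty})$. Now use
Proposition~\ref{prop:signs}(d) and integrate over $P_*$. We find that the tuple
is negligible if $e_N(\gt)$ is a constant multiple of the sum of three terms: a
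constant $O(N^{-\infty})$, the probability that $\gt$ is not good, and the
probabilities of the exceptional events at the levels $j_1,\dots,j_{s_0}$. The
same argument at level $j_1$, with no reduction, proves (b).

\smallskip\noindent\textit{Reducible tuples are few.}
There are at most $CN^{r+r\e'}$ final states with all lengths at most
$N^{\e'}$. A step can be undone once we know which four entries were involved,
in which roles, and the number $p=\lfloor\log_2m\rfloor$. Indeed, $b$ is then an
integer in $(a,a+2^{p+1})$ such that $\gt_i+b\om$ is within $A_s2^{-p}$ of the
position of the new mark $(i',b-t)$. By \eqref{eq:roth} there is only one such
integer, and it determines $t$ and $a'$. So there are at most
$CN^{r+r\e'}(\log N)^{s_0}\le CN^{r+\e}$ reducible tuples.
\end{proof}

\section{Lebesgue spectrum on SNAs}

The map $f$ is invertible modulo $\mu$, so $UG=G\circ f$ is unitary. For odd
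$G,H$ we put
\[
\Gamma_{G,H}(n)=\int U^nG\cdot\overline H\,d\mu,\qquad
\Phi_{G,H}(\xi)=\sum_{n\in\BZ}\Gamma_{G,H}(n)e^{-2\pi in\xi}.
\]
We will see that the series converges uniformly when summed in dyadic blocks.
Its sum is then the density of the spectral measure of the pair $G,H$.

\begin{lemma}\label{lem:dyadic}
Let $\|G\|_*,\|H\|_*\le1$ and
$T_M(\xi)=\sum_{M\le n<2M}\Gamma_{G,H}(n)e^{-2\pi in\xi}$. For every $r\ge1$ and
$\e>0$,
\[
\big(\E\sup_\xi|T_M(\xi)|^r\big)^{1/r}\le CM^{-(D-1)/2+\e}.
\]
\end{lemma}

\begin{proof}
We may assume that $r$ is even and large. By invariance,
$\Gamma_{G,H}(n)=M^{-1}\sum_{0\le a<M}\int X_a^{\overline H}X^G_{a+n}\,d\gt$.
So $\E|T_M(\xi)|^r$ is $M^{-r}$ times the integral over $\gt_1,\dots,\gt_r$ of a
sum, with coefficients of modulus one, of expectations as in
Proposition~\ref{prop:main}. Here $N=3M$ and all lengths lie in $[M,2M)$.

By part (b), all tuples are negligible unless each $i$ has a partner $i'\neq i$
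such that $\gt_i-\gt_{i'}$ is within $N^\e/M$ of $\{t\om:|t|\le N\}$. This set
of differences has measure at most $CM^{1-D+D\e}$. A graph on $r$ vertices
without isolated vertices contains a forest with $r/2$ edges, and the
differences along the edges of a forest are independent. So the relevant
$(\gt_1,\dots,\gt_r)$ have measure at most $CM^{(1-D+D\e)r/2}$. By part (a),
\[
\E|T_M(\xi)|^r\le CM^{-r}M^{r+\e}M^{(1-D+D\e)r/2}.
\]
Integrate over $\xi$ and use Nikolskii's inequality
$\sup|T_M|^r\le CM\int|T_M|^r$. As $r$ is large and $\e$ is arbitrary, the lemma
follows.
\end{proof}

To treat all observables at once we expand them as $G=\sum c_pG_p$ in real odd
trigonometric monomials $G_p$ of $(\gt,x)$, with frequencies
$p\in\BZ^{D+1}\setminus\{0\}$. For pinched maps we first multiply $G$ by an even
cutoff, equal to one near the attractor, and extend periodically in $x$. Then
\begin{equation}\label{eq:fourier}
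\|G_p\|_{C^1}\le C|p|,\qquad |c_p|\le C|p|^{-D-3}\|G\|_{C^{D+3}},\qquad
\sum_p|p|^{-D-2}<\infty .
\end{equation}

\begin{thm}\label{thm:spectrum}
For almost every $P\in\U$ the following holds. For all smooth odd $G,H$ and all
$0<s<\frac{D-1}2$ we have $\Phi_{G,H}\in C^s$ and
$\Gamma_{G,H}(n)=O(|n|^{-s})$. On the odd functions, $U$ has Lebesgue spectrum
of infinite multiplicity. The quadratic form $\sigma^2(G)=\Phi_{G,G}(0)$ on real
smooth odd functions is continuous, non-negative and of infinite rank.
\end{thm}

\begin{proof}
Bernstein's inequality $\|T_M\|_{C^s}\le CM^s\sup|T_M|$ and
Lemma~\ref{lem:dyadic} give $\E\|\Phi_{G,H}\|_{C^s}\le C\|G\|_*\|H\|_*$. By
\eqref{eq:fourier}, almost surely
$\|\Phi_{G,H}\|_{C^s}\le C(P)\|G\|_{C^{D+3}}\|H\|_{C^{D+3}}$ for all $G$ and
$H$. This gives the first claim and the continuity of $\sigma^2$. As smooth odd
functions are dense in the odd subspace, the spectrum there is absolutely
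continuous.

Multiplication by $e^{2\pi ik\cdot\gt}$ preserves the odd subspace and
conjugates $U$ to $e^{2\pi ik\cdot\om}U$. So the multiplicity function is
invariant under an irrational rotation, and hence almost everywhere constant.
This is Helson's purity argument \cite{He}. To see that the constant is infinite
we look, in the spirit of \cite{FFK}, for almost orthogonal cyclic spaces.

Let $G=x$ for pinched maps and $G=e^{i\pi x}$ for Herman's maps. Choose
$k_\nu\to\infty$ in $\BZ^D$ with $\|k_\nu\cdot\om\|\to0$. Given $K$, put
$H_l=e^{2\pi ilk_\nu\cdot\gt}G$ for $1\le l\le K$. The norms $\|H_l\|_*$ do not
depend on $\nu$. We have
$\Phi_{H_l,H_l}(\xi)=\Phi_{G,G}(\xi-lk_\nu\cdot\om)$, which tends uniformly to
$\Phi_{G,G}$. For $l\neq l'$ each coefficient $\Gamma_{H_l,H_{l'}}(n)$ tends to
zero by the Riemann--Lebesgue lemma. Lemma~\ref{lem:dyadic} controls the tails
uniformly in $\nu$, so $\E\sup|\Phi_{H_l,H_{l'}}|\to0$.

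Along a subsequence, the matrix $(\Phi_{H_l,H_{l'}})$ therefore almost surely
tends uniformly to $\Phi_{G,G}$ times the identity. As $\Phi_{G,G}$ is
continuous and not zero, for some $\nu$ the matrix has rank $K$ on an interval.
So the multiplicity is at least $K$. Multiplying all $H_l$ by a suitable
$e^{2\pi ik\cdot\gt}$ moves this interval over $\xi=0$, which shows that
$\sigma^2$ has rank at least $K$.
\end{proof}

In particular $\mu$ is ergodic. By Fej\'er's theorem,
$\frac1n\int|\sum_{k<n}e^{-2\pi ik\xi}U^kG|^2d\mu\to\Phi_{G,G}(\xi)$ for every
$\xi$. Wherever the density is positive, this is the linear growth which the
$0$--$1$ test reads as chaos.

\section{Brownian motion on SNAs}

Fix a real odd $G$ with $\|G\|_{C^1}\le1$. Write $X_n=G\circ f^n$,
$\Sigma_n=\sum_{k<n}X_k$ and $\Gamma=\Gamma_{G,G}$. In this section
$\|\cdot\|_r$ is the $L^r$ norm for the joint law of $P$ and of a
$\mu$-distributed initial point. Proposition~\ref{prop:main}(a), with all
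$\gt_i$ equal, gives
\begin{equation}\label{eq:moments}
\|\Sigma_n\|_r\le Cn^{1/2+\e}\qquad\text{for all }r\ge1,\ \e>0 .
\end{equation}
We call a random variable depending on $N$ \emph{small} if each of its $L^r$
norms, $r<\infty$, is $O(N^{-c_r})$ for some $c_r>0$. We call it \emph{moderate}
if each of these norms is $O(N^\e)$ for every $\e>0$. The product of a small and
a moderate variable is small. By interpolation, a moderate variable whose $L^2$
norm is $O(N^{-c})$ is small.

Let $\phi:[0,1)\to[-1,1]$ be a step function on dyadic intervals, and let $N$
run through the powers of two. Put
\[
Z_N=N^{-1/2}\sum_{n<N}\phi(n/N)X_n,\qquad V=\sigma^2(G)\int\phi^2 .
\]
By Lemma~\ref{lem:dyadic}, $V$ has finite moments of all orders. Divide $[0,N)$
into equal intervals whose length is the power of two nearest to $N^{0.9}$.
Remove the last $\lceil N^{0.7}\rceil$ integers from each, and call the
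remaining parts \emph{blocks}. Let $Y_b$ be the contribution of the $b$-th block
to $Z_N$, and put
\[
p_k=\sum_bY_b^k,\qquad E_k=\sum_{b_1<\dots<b_k}Y_{b_1}\cdots Y_{b_k}.
\]
There are $O(N^{0.1})$ blocks. By \eqref{eq:moments},
$\|Y_b\|_r\le CN^{-0.05+\e}$ and $\|Z_N-p_1\|_r\le CN^{-0.05+\e}$. So $Z_N$ and
$p_2$ are moderate, while $Z_N-p_1$ and all $p_k$ with $k\ge3$ are small.

\begin{lemma}\label{lem:variance}
The variable $p_2-V$ is small.
\end{lemma}

\begin{proof}
It suffices to bound the $L^2$ norm. Expand $Np_2$ as a sum of terms
$X_nX_{n+h}$ with bounded coefficients. Let $H$ be the power of two nearest to
$N^{\kappa/20}$.

First let $h<H$, so that $X_nX_{n+h}=\psi_h(\gt+n\om)$. Average $\psi_h$ over
balls of radius $N^{-\kappa/2}$. The result has Lipschitz norm at most
$CN^{\kappa/2}$, and by Proposition~\ref{prop:signs}(e) it is within
$CH^{1/2}N^{-\kappa/8}$ of $\psi_h$ in $L^2(\BT^D)$. Apply \eqref{eq:equi} to it
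on each block. We find that these terms contribute
$\int\phi^2\sum_{|h|<H}\Gamma(h)$ to $p_2$, with an $L^2$ error of at most
\[
CH\big(H^{1/2}N^{-\kappa/8}+N^{-0.4\kappa}+N^{-0.2}\big)=O(N^{-c}).
\]
By Lemma~\ref{lem:dyadic}, $\sigma^2(G)-\sum_{|h|<H}\Gamma(h)$ is small.

Now let $M$ be a power of two with $H\le M\le2N^{0.9}$, and let $T$ be the sum
of the terms with $M\le h<2M$. Group them according to $w=\lfloor n/M\rfloor$.
In $\|T\|_2^2$, apply Proposition~\ref{prop:main} to each pair of groups $w,w'$,
with $r=2$, base points $\gt+wM\om$ and $\gt+w'M\om$, and $3M$ in place of $N$.
The pair contributes at most $CM^{2+\e}$. It contributes only $O(N^{-\infty})$
unless there is an integer $t$ with $|t-(w-w')M|\le3M$ and
$\|t\om\|\le(3M)^\e/M$. By \eqref{eq:roth}, at most $C(1+N^{1+2D\e}M^{-D})$
integers $|t|\le4N$ satisfy the last inequality, and each serves at most $CN/M$
pairs. Hence
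\[
\|T\|_2^2\le CN^{(2D+1)\e}\big(NM+N^2M^{1-D}\big).
\]
For small $\e$ this is $O(N^{2-c})$, and there are only $O(\log N)$ values of
$M$.
\end{proof}

\begin{lemma}\label{lem:symmetric}
For each $k\ge1$ we have $\E\big|\int E_k\,d\mu\big|^2=O(N^{-0.3})$.
\end{lemma}

\begin{proof}
For odd $k$ the integral vanishes by symmetry. For even $k$ it is $N^{-k/2}$
times a sum, with bounded coefficients, of integrals of $X_{n_1}\cdots X_{n_k}$,
where $n_{i+1}-n_i\ge N^{0.7}$. Write its square as an integral over
$(\gt,\gt')$. Apply Proposition~\ref{prop:main} with $r=k$, to the $k/2$
segments with times $[n_1,n_2),[n_3,n_4),\dots$ on the orbit of $\gt$ and the
corresponding $k/2$ segments on the orbit of $\gt'$.

In a tuple which is not negligible, the longest segment is within $N^{\e-0.7}$
of another one. Segments on the same orbit are disjoint in time, so by
\eqref{eq:roth} they are at least $cN^{-0.6}$ apart. Hence $\gt-\gt'$ is within
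$N^{\e-0.7}$ of $\{t\om:|t|\le N\}$, a set of measure at most $CN^{-0.4+2\e}$.
By part (a), the expectation is at most $CN^{-k}N^{k+\e}N^{-0.4+2\e}$.
\end{proof}

Let $W_n$ be the piecewise linear function on $[0,1]$ with
$W_n(k/n)=n^{-1/2}\Sigma_k$.

\begin{thm}\label{thm:donsker}
For almost every $P\in\U$ and every real smooth odd $G$, the process $W_n$
converges in law in $C[0,1]$ to $\sigma(G)$ times a standard Brownian motion.
This holds if the initial point has law $\mu$, and also if it has any law which
is absolutely continuous with respect to Lebesgue measure on the phase space.
\end{thm}

\begin{proof}
First fix $G$ and $\phi$ as above. Newton's identities, and the definition of
the Hermite polynomials $h_k$, read
\[
\sum_kE_kt^k=\exp\Big(\sum_{l\ge1}(-1)^{l-1}p_l\,t^l/l\Big),\qquad
\sum_kh_k(z,V)t^k=\exp\big(zt-Vt^2/2\big).
\]
By Lemma~\ref{lem:variance} and the remarks before it, $E_k-h_k(Z_N,V)$ is
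small. With Lemma~\ref{lem:symmetric} this gives
\begin{equation}\label{eq:hermite}
\E\Big|\int h_k(Z_N,V)\,d\mu\Big|^2\le CN^{-c_k}\qquad(k\ge1).
\end{equation}
As $N$ runs through the powers of two, these integrals almost surely tend to
zero. This says that all moments of $Z_N$ under $\mu$ converge to those of a
centred Gaussian of variance $V$. Let $\phi$ range over the countably many
dyadic step functions with rational values. Almost surely, the
finite-dimensional distributions of $W_N$ at dyadic times then converge to those
of $\sigma(G)$ times Brownian motion.

Next put $R(G)=\sup_nn^{-1/2}\|\Sigma_n\|_{L^4(\mu)}$. We have
$z^4=24h_4+12Vh_2+3V^2$, so \eqref{eq:hermite} with $\phi=1$ gives
$\E\sup_N\int Z_N^4\,d\mu\le C$. Expanding $n$ in base two and using the
invariance of $\mu$, we obtain $\E R(G)\le C\|G\|_{C^1}$. As $R$ is a seminorm,
\eqref{eq:fourier} shows that almost surely
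\[
\sigma(G)\le R(G)\le C(P)\|G\|_{C^{D+3}}\qquad\text{for all smooth odd }G.
\]
So the convergence of the finite-dimensional distributions extends from a
countable dense set of observables to all of them. Moreover
$\int|W_n(t)-W_n(t')|^4d\mu\le CR(G)^4|t-t'|^2$, so the processes are tight by
Kolmogorov's criterion. This proves convergence under $\mu$ along the powers of
two. For $N/2<n\le N$ we have $W_n(t)=(N/n)^{1/2}W_N(tn/N)$, so Brownian scaling
gives convergence along all integers.

Finally, for an ergodic probability preserving map, convergence in law of such
partial sum processes under the invariant measure implies the same convergence
under every absolutely continuous probability \cite{Z}. By Lemmas
\ref{lem:pinched} and \ref{lem:herman}, Lebesgue almost every orbit converges
exponentially to the orbit of a point of the graph in the same fiber. The two
Birkhoff sums differ by a bounded amount. If the initial point has an absolutely
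continuous law, the law of this point of the graph is absolutely continuous with
respect to $\mu$. This proves the last claim.
\end{proof}

\section{A concluding example}

The second example of \cite{GOPY} has one frequency and two-dimensional fibers:
\[
\Lambda(\gt,\xi)=\Big(\gt+\om,\ \frac{\beta}{1+|\xi|_2^2}
\begin{pmatrix}1&0\\0&\gamma\end{pmatrix}R_{-2\pi\gt}\,\xi\Big),
\qquad(\gt,\xi)\in\BT\times\BR^2 .
\]
Here $1<\beta\le2$, $0<\gamma<1$ and $\beta\gamma\ge1$. It is shown in
\cite[Section 5]{GJK} that Lebesgue almost every orbit converges to a measurable
two-valued invariant graph $\{\pm\xi(\gt)\}$ with $\xi(\gt)\neq0$. It was left
open there whether this graph splits into two one-valued invariant graphs. It
does not, for a reason of symmetry which is familiar from two-point extensions
of rotations. As before, $\mu$ gives equal weight to the two points.

\begin{prop}
For every irrational $\om$, the map $\Lambda$ has no non-zero odd eigenfunction
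in $L^2(\mu)$. In particular $\mu$ is ergodic, and the attractor contains no
one-valued measurable invariant graph.
\end{prop}

\begin{proof}
Let $\iota(\gt,\xi)=(\gt,-\xi)$ and $J(\gt,\xi)=(\gt+\frac12,\xi)$. Then
$\Lambda J=\iota J\Lambda$, and $\iota$ commutes with $\Lambda$ and $J$. So the
image of the two-valued graph under $J$ also attracts almost every orbit. By
Poincar\'e recurrence the two graphs agree almost everywhere, so $J$ preserves
$\mu$.

Suppose that $\psi\neq0$ is odd and $\psi\circ\Lambda=z\psi$. Then $|\psi|$ is
an invariant function of $\gt$, hence a non-zero constant. The function
$\psi\circ J$ is odd and has eigenvalue $-z$. So $(\psi\circ J)/\psi$ is a
function of $\gt$ alone and has eigenvalue $-1$. This is impossible for an
irrational rotation. A one-valued invariant graph in the attractor would give an
odd invariant function, equal to $1$ on the graph and to $-1$ on its mirror
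image.
\end{proof}

\end{document}
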